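\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A direct proof of energy growth for a chaotic oscillator in a monochromatic wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small Turaev, Warner and Zelik showed that a billiard-like chaotic oscillator coupled to the three-dimensional wave equation can draw any prescribed amount of energy from a standing wave. We give a short proof, which follows a one-parameter family of solutions and repeatedly shrinks the parameter interval. The proof needs neither a reduction of the delay equation to an ordinary one nor the theory of normal hyperbolicity.}

\section{The problem and the result}

Consider an oscillator with position $q$ in a bounded planar domain $D$, momentum $p=\dot q$ and energy $E=\frac12\|p\|^2+V(q)$. It interacts with a scalar field $u({\bf x},t)$, ${\bf x}\in\mathbb R^3$, according to the equations
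\begin{equation}\label{sys}
u_{tt}-\Delta u=-\epsilon k(q(t))\,\xi({\bf x}),\qquad
\ddot q+\nabla V(q)=-\epsilon\, U(t)\nabla k(q).
\end{equation}
Here $\xi$ is the indicator of the unit ball, $U(t)=\int\xi({\bf x})u({\bf x},t)\,d^3{\bf x}$, and $\epsilon>0$ is small. The functions $V$ and $k$ are smooth in $D$, the potential $V$ is bounded below, and $k$ and $\nabla k$ are bounded.

We look for solutions in which the field is a standing wave of frequency $\omega>0$ plus the retarded field of the oscillator:
\begin{equation}\label{field}
u({\bf x},t)=\phi({\bf x})\sin\omega t-\frac{\epsilon}{4\pi}\int\frac{k(q(t-\|{\bf s}\|))}{\|{\bf s}\|}\,\xi({\bf x-s})\,d^3{\bf s},
\end{equation}
where $\phi({\bf x})=K\int\alpha_{\bf k}\cos({\bf k}\cdot{\bf x})\,\delta(\omega-\|{\bf k}\|)\,d^3{\bf k}$. Two unit balls at distance $s\le2$ overlap in volume $\frac{\pi}{12}(16-12s+s^3)$. Therefore, with $A_\omega=\int\xi\phi\,d^3{\bf x}$ and $P(s)=\frac{\pi}{12}s(16-12s+s^3)$,
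\begin{equation}\label{U}
U(t)=A_\omega\sin\omega t-\epsilon\int_0^2P(s)\,k(q(t-s))\,ds .
\end{equation}
(The arXiv version of \cite{TWZ} has the opposite sign in front of the retarded term; our proof works for either sign.) Since $P(0)=P(2)=0$, we have
\begin{equation}\label{Udot}
\dot U(t)=\omega A_\omega\cos\omega t-\epsilon\int_0^2P'(s)\,k(q(t-s))\,ds .
\end{equation}
In particular, $U$ and $\dot U$ are bounded, whatever the motion of the oscillator.

Formula (\ref{U}) turns the second equation in (\ref{sys}) into a delay equation for $X=(q,p)$. We solve it for $t\ge0$ with the constant past $q(t)=q(0)$, $t\le0$. The solution depends $C^1$-smoothly on $X(0)$ \cite[Chapter 2]{HL}, and together with (\ref{field}) it solves (\ref{sys}) for $t\geq0$.

Turaev, Warner and Zelik \cite{TWZ} proved that the energy of a chaotic oscillator can grow in this system. They restrict the delay equation to a finite-dimensional invariant manifold, and construct in the reduced system a normally hyperbolic manifold for every symbolic code. Then they use the construction of Gelfreich and Turaev \cite{GT} to select a code and an orbit which switches between two periodic motions in step with the wave. For earlier results on energy growth in forced chaotic Hamiltonian systems see \cite{BT,DLS}.

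We keep the switching rule of \cite{GT,TWZ}, but realise it by carrying a single curve of solutions forward in time. This device goes back to the graph transform and the $\lambda$-lemma. Capi\'nski and Gidea \cite{CG} used it, in the form of discs with cone conditions, to obtain energy drift in finite-dimensional Hamiltonian systems without normally hyperbolic manifolds. Our observation is that it applies to the delay equation as it stands. The memory enters the force with the factor $\epsilon^2$, so it is enough to bound the variation of the past along the curve by $1/\epsilon$. This crude bound reproduces itself at every step.

We now describe the class of oscillators. The boundary of $D$ consists of finitely many smooth arcs, and $V$ is \emph{billiard-like}: near the $j$-th arc $V=W_j(Q_j(q))$, where the arc is a regular level line of the smooth function $Q_j$, and $W_j$ grows monotonically to $+\infty$ towards the arc. A billiard trajectory in $D$ is \emph{non-singular} if it avoids corners and tangencies. As in \cite{TWZ}, the form of $V$ is used through the approximation theorem of \cite{TR}, see \cite[Theorems 1 and 2]{RRT}:

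\begin{itemize}
\item[(A)] \emph{Let a non-singular unit-speed billiard trajectory be inside $D$ at the times $0$ and $t_0$. Then the time-$t$ map of the Hamiltonian $\frac12\|p\|^2+\frac1{2h}V$ on the level $\frac12$ tends, as $h\to\infty$, to the time-$t$ map of the billiard. The convergence is in $C^1$ near the initial point, uniformly for $t$ near $t_0$.}
\end{itemize}
The flow in (A) is that of the free ($\epsilon=0$) oscillator at energy $h$, with time multiplied by $\sqrt{2h}$. The regularity of the walls needed for (A) is $W_j'\ne0$ and $s^l(W_j^{-1})^{(l)}(s)\to0$ as $s\to\infty$, $l=1,2$. It is implicit in \cite{TWZ}, and we include it in the definition.

The oscillator is \emph{chaotic} in the following sense. The billiard has non-singular hyperbolic periodic orbits $L_a$ and $L_b$, joined by non-singular transverse heteroclinic orbits $\Gamma_{ab}$ (from $L_a$ to $L_b$) and $\Gamma_{ba}$. Let $v_a$ and $v_b$ be the time averages of $k$ over $L_a$ and $L_b$.

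\begin{theorem}\label{main}
Let the oscillator be billiard-like and chaotic, and let $v_a\ne v_b$. Then there is $h_*$, depending only on $V$ and $k$, with the following property. For every $\omega$ with $A_\omega\neq0$ and any $h_1>h_0\ge h_*(1+\omega^2)$ there exist $\epsilon_0,C>0$ such that, for all $\epsilon\in(0,\epsilon_0)$, system (\ref{sys}) has a solution with the field (\ref{field}) for which $E(0)=h_0$ and $E(t_1)=h_1$ at some finite $t_1>0$. Moreover,
\begin{equation}\label{rate}
E(t)\ge h_0+\epsilon\left(\tfrac1{24}\,\omega\,|A_\omega(v_a-v_b)|\,t-C\right),\qquad 0\le t\le t_1 .
\end{equation}
\end{theorem}

This is Theorem 1.1 of \cite{TWZ}, with one qualification. In the wording of that theorem $h_0$ is introduced before $\omega$. The proof given there needs the phase advance per turn, which is of order $\omega/\sqrt{h_0}$, to be small. It therefore produces $h_0$ only after $\omega$, or an upper bound for $\omega$, has been fixed. Theorem \ref{main} gives this conclusion in full and makes the dependence explicit: the single value $h_0=h_*(1+\Omega^2)$ serves all $\omega\le\Omega$. Neither argument gives one $h_0$ for arbitrarily large $\omega$, and we do not claim it.

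In Section \ref{curves} we show how the free oscillator stretches curves near the heteroclinic cycle. In Section \ref{growth} we extend this to curves of solutions of the delay equation and add up the gains of energy.

\section{Flat curves near the heteroclinic cycle}\label{curves}

We may assume $v_a>v_b$. Put
\[
\kappa=k-\tfrac12(v_a+v_b),\qquad v=\tfrac16(v_a-v_b),\qquad \sigma_a=1,\quad\sigma_b=-1,
\]
so that the average of $\sigma_c\kappa$ over $L_c$ equals $3v$ for $c=a,b$.

Take a short segment inside $D$ which crosses $L_c$ at a right angle. A point of the segment and a direction of motion close to that of $L_c$ make up a point of a two-dimensional cross-section $\Sigma_c$. By Hartman's theorem \cite{H}, a planar $C^2$ diffeomorphism is $C^1$-conjugate to its linear part near a saddle. So $\Sigma_c$ has $C^1$ coordinates $(\eta,w)$, $|\eta|,|w|\le4$, in which one turn of the billiard near $L_c$ is the map
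\[
(\eta,w)\mapsto(\mu_c\eta,\lambda_cw),\qquad |\mu_c|<1<|\lambda_c| .
\]
A point of $\Sigma_c$ and a large value $h$ of the energy determine a state $X$ of the oscillator. Thus $(\eta,w,h)$ are $C^1$ coordinates on a cross-section for the oscillator.

For a function of one variable we write $\|g\|_1=\max(\sup|g|,\sup|g'|)$. A curve $\gamma(w)=(g(w),w)$, $|w|\le1$, in $\Sigma_c$ is called \emph{flat} if $\|g\|_1\le\rho$, where $\rho$ is fixed in the next lemma.

\begin{lemma}\label{free}
There exist $\rho,B,\hat h>0$ and, for each pair $c,c'\in\{a,b\}$, a compact set $R\subset\Sigma_c$ with the following properties. At every energy $h\ge\hat h$ the free oscillator defines a Poincar\'e map $\Pi^h:R\to\Sigma_{c'}$ with flight time $\tau^h>0$. Both are $C^1$ in $(\eta,w,h)$, and the average of $\sigma_{c'}\kappa$ over every flight is at least $2v$. For every flat curve $\gamma$ in $\Sigma_c$ there is an interval $J$ with $\gamma(J)\subset R$ on which $(\bar\eta,\bar w)=\Pi^h\circ\gamma$ and $\tau^h\circ\gamma$ satisfy
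\begin{equation}\label{stretch}
\|\bar\eta\|_1\le\rho/2,\quad |\bar w'|\ge3,\quad \bar w(J)\supset[-2,2],\quad \|\tau^h\circ\gamma\|_1\le B/\sqrt h .
\end{equation}
\end{lemma}

\begin{proof}
We start with the billiard. If $c\ne c'$, a piece of $\Gamma_{cc'}$ goes from a point $(0,w_*)\in\Sigma_c$ to a point $(\eta_*,0)\in\Sigma_{c'}$ with $|w_*|,|\eta_*|<1$. Let $G=(G_1,G_2)$ be the Poincar\'e map along this piece. Transversality means that $\partial_wG_2(0,w_*)\ne0$. If $c=c'$, the same holds with $G=\mathrm{id}$ and $w_*=\eta_*=0$.

Choose a short closed interval $I\subset[-1,1]$ centred at $w_*$, and then small $\rho,\beta>0$, common to the four pairs. By continuity, $|G_1|\le1$ on $[-\rho,\rho]\times I$, and every flat curve satisfies on $I$
\[
\|G_1\circ\gamma\|_1\le1/\beta,\qquad |(G_2\circ\gamma)'|\ge\beta,\qquad (G_2\circ\gamma)(I)\supset[-\beta,\beta].
\]
Follow $G$ by $N$ turns near $L_{c'}$. Writing $\mu=\mu_{c'}$ and $\lambda=\lambda_{c'}$, we get the map $\Pi=(\mu^NG_1,\lambda^NG_2)$ on the set
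\[
R=\{(\eta,w):\ |\eta|\le\rho,\ w\in I,\ |\lambda^NG_2(\eta,w)|\le3\}.
\]
Since $G_2\circ\gamma$ is monotone, $J=\{w\in I:\gamma(w)\in R\}$ is an interval. For all large $N$, independently of $\gamma$, the curve $(\bar\eta,\bar w)=\Pi\circ\gamma$ satisfies on $J$
\[
\|\bar\eta\|_1\le\rho/4,\qquad|\bar w'|\ge4,\qquad\bar w(J)=[-3,3].
\]
After $j$ of the $N$ turns the orbit is within $|\mu|^j+3|\lambda|^{j-N}$ of the origin of $\Sigma_{c'}$. So all but a bounded number of turns are spent in any given neighbourhood of $L_{c'}$, and the average of $\sigma_{c'}\kappa$ over the flight tends to $3v$ as $N\to\infty$, uniformly on $R$. Fix a large $N$ for which this average exceeds $5v/2$.

The flights from $R$ form a compact family of non-singular trajectories. By (A) and the implicit function theorem, the oscillator has a Poincar\'e map $\Pi^h$ near $R$ for all large $h$. As $h\to\infty$, the map $\Pi^h$ tends to $\Pi$ and $\sqrt{2h}\,\tau^h$ tends to the billiard flight time, both in $C^1$. In the rescaled time the positions converge except at the moments of reflection. Since $\kappa$ is bounded, the averages converge too, uniformly by compactness. This gives the required inequalities for large $h$. Smoothness in $h$ follows from the smoothness of the flow and its transversality to $\Sigma_{c'}$.
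\end{proof}

\section{Families of solutions and the growth of energy}\label{growth}

Set
\[
\nu=\frac{v}{16\,(v+\sup|\kappa|)},\qquad h_*=\hat h+1+\frac{4B^2}{\nu^2},
\]
and fix $\omega$, $A_\omega$, $h_0$, $h_1$ as in the theorem. Then
\begin{equation}\label{slow}
h\ge\hat h\quad\text{and}\quad \omega B/\sqrt h\le\nu/2\qquad\text{for all }h\ge h_0-1 .
\end{equation}
From now on, constants $C$ and the estimates $O(\cdot)$, $o(1)$ as $\epsilon\to0$ depend only on the data fixed so far.

Consider a family of solutions $X(t,w)$, $|w|\le1$, of the delay equation, with $X(0,w)$ of class $C^1$. We call it \emph{admissible on $\Sigma_c$} if there is a $C^1$ function $T(w)\ge0$ such that $X(T(w),w)$ is the point of $\Sigma_c$ with coordinates $(g(w),w)$ and energy $h(w)$, where
\begin{equation}\label{adm}
\|g\|_1\le\rho,\qquad|h'|\le\sqrt\epsilon,\qquad\omega|T'|\le\nu,\qquad
\sup_{t\le T(w)}\|\partial_wq(t,w)\|\le\frac1\epsilon .
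\end{equation}
So the family arrives along a flat curve, with almost the same energy and phase, and its past does not depend on $w$ too violently.

\begin{lemma}\label{step}
There is $\tau_0>0$ such that the following holds for all small $\epsilon$. Let a family be admissible on $\Sigma_c$ with $h(0)\in[h_0-1,h_1]$, and let $c'\in\{a,b\}$ be arbitrary. Then some subfamily, continued to a later time $\bar T$ and reparametrised, is admissible on $\Sigma_{c'}$. Each of its solutions satisfies
\begin{equation}\label{flight}
\tau_0\le\bar T-T\le\nu/\omega,\qquad \sigma_{c'}\int_T^{\bar T}\kappa(q(t))\,dt\ge v\,(\bar T-T).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{free} to the curve $\gamma(w)=(g(w),w)$ and the energy $h(0)$. For $w\in J$ we compare $Y(s,w)=X(T(w)+s,w)$ with the free orbit $Y^0(s,w)$ that starts at $\gamma(w)$ with energy $h(0)$. The time $s$ runs from $0$ to slightly beyond the flight time. As $R\times[h_0-1,h_1]$ is compact, these free orbits lie in a fixed compact subset of $D\times\mathbb R^2$, and their flight times are bounded and bounded away from zero.

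Since $|h'|\le\sqrt\epsilon$, the initial curves $Y(0,\cdot)$ and $Y^0(0,\cdot)$ are $o(1)$-close in $C^1$. The function $Y$ solves the equation of the free oscillator with the additional force
\begin{equation}\label{force}
-\epsilon\,\tilde U(s,w)\,\nabla k(q),\qquad \tilde U(s,w)=U(T(w)+s,w).
\end{equation}
As $U$ is bounded, $Y$ exists on the whole time interval and $Y-Y^0=o(1)$ in $C^0$.

Next we show that $\tilde U$ is bounded in $C^1$. Let $Z(t)=\partial_wX(t,w)$, and let $M(t)$ be the maximum of $\|Z\|$ on $[T(w),t]$. At $t=T(w)$ we have $Z=\partial_wY(0,w)-T'(w)\dot X=O(1)$. Formula (\ref{U}) and the last bound in (\ref{adm}) give
\[
|\partial_wU(t,w)|\le C\epsilon\,(\epsilon^{-1}+M(t)).
\]
Differentiating the equation of motion in $w$, we obtain
\[
\|\dot Z\|\le C\|Z\|+C\epsilon|\partial_wU|\le C(1+M).
\]
By Gronwall's inequality $Z=O(1)$ during the flight, and hence $\partial_wU=O(1)$. Since $\dot U$ and $T'$ are bounded, $\tilde U$ is indeed bounded in $C^1$.

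Thus (\ref{force}) is a perturbation of an ordinary differential equation which is $O(\epsilon)$ in $C^1$, so $Y-Y^0=o(1)$ in $C^1$. By transversality, the solution arrives at $\Sigma_{c'}$ at a time $\bar T(w)$ and a point $(\bar\eta(w),\bar w(w))$ such that
\[
\bar T-T=\tau^{h(0)}\circ\gamma+o(1),\qquad(\bar\eta,\bar w)=\Pi^{h(0)}\circ\gamma+o(1)\qquad\text{in }C^1(J).
\]
The average of $\kappa$ over the flight also changes by $o(1)$. Now (\ref{flight}) follows from Lemma \ref{free} and (\ref{slow}). The energy on arrival is
\[
\bar h(w)=h(w)-\epsilon\int_0^{\bar T-T}\tilde U\;p\cdot\nabla k(q)\,ds,
\]
so $\bar h'=h'+O(\epsilon)$. Combining these estimates with (\ref{stretch}), (\ref{slow}) and (\ref{adm}), we find for small $\epsilon$ that $|\bar w'|\ge2$, $\bar w(J)\supset[-1,1]$ and
\[
\|\bar\eta\|_1\le\rho,\qquad|\bar h'|\le2\sqrt\epsilon,\qquad\omega|\bar T'|\le2\nu,\qquad
\sup_{t\le\bar T(w)}\|\partial_wq\|\le\max(\epsilon^{-1},C)=\epsilon^{-1}.
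\]
Keep the solutions with $|\bar w|\le1$, and take $\bar w$ as the new parameter. This divides every derivative with respect to the parameter by at least $2$, which restores (\ref{adm}).
\end{proof}

It remains to choose $c'$ at each step. Along any solution $\dot E=-\epsilon U\frac{d}{dt}\kappa(q)$. So, by (\ref{Udot}), the quantity $H=E+\epsilon U\kappa(q)=E+O(\epsilon)$ satisfies
\begin{equation}\label{H}
\dot H=\epsilon\,\dot U\kappa(q)=\epsilon\,\omega A_\omega\kappa(q)\cos\omega t+O(\epsilon^2).
\end{equation}
Given an admissible family, put $\theta=\omega T(0)$ and apply Lemma \ref{step} with $c'$ such that $\sigma_{c'}A_\omega\cos\theta\ge0$. By (\ref{adm}) and (\ref{flight}), we have $|\omega t-\theta|\le2\nu$ throughout the step, for every retained solution. Hence (\ref{flight}) and the choice of $\nu$ give
\begin{align*}
\int_T^{\bar T}A_\omega\kappa(q)\cos\omega t\,dt
&\ge|A_\omega|\,\bigl(v|\cos\theta|-2\nu\sup|\kappa|\bigr)(\bar T-T)\\
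&\ge|A_\omega|\,v\int_T^{\bar T}\bigl(|\cos\omega t|-\tfrac18\bigr)dt .
\end{align*}
For small $\epsilon$ the error term in (\ref{H}) costs at most another $\frac18$. As $|\cos\omega t|\ge\cos^2\omega t$, we conclude that
\begin{equation}\label{gain}
H(\bar T)-H(T)\ge\epsilon\,\omega|A_\omega|\,v\int_T^{\bar T}\bigl(\cos^2\omega t-\tfrac14\bigr)dt .
\end{equation}

Start with the family on $\Sigma_a$ given by $T\equiv0$, $g\equiv0$, $h\equiv h_0$. It is admissible for small $\epsilon$, because its past is constant in time. Repeat the step for as long as $h(0)\in[h_0-1,h_1]$. Every solution of the current family has taken part in all the preceding steps, so the inequalities (\ref{gain}) can be summed along it. At the end of each step this gives
\begin{equation}\label{sum}
E(t)\ge h_0+\epsilon\left(\tfrac14\,\omega|A_\omega|\,v\,t-C\right),
\end{equation}
with $C$ independent of the number of steps. Since $E$ varies by $O(\epsilon)$ within a step, (\ref{sum}) holds at the intermediate times as well, with a larger $C$. This is (\ref{rate}).

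If $C\epsilon<1$, then (\ref{sum}) keeps $h(0)$ above $h_0-1$. Each step takes time at least $\tau_0$, so (\ref{sum}) also forces $h(0)>h_1$ after finitely many steps. The solution with $w=0$ in the last family starts with energy $h_0$ and, by continuity, has energy $h_1$ at some time $t_1$. Theorem \ref{main} is proved.\qed

\medskip
We finally note that the proof does not need the delay to be finite, since (\ref{adm}) controls the whole past. It applies to any kernel $P\in C^1[0,\infty)$ with $P(0)=0$ and with $P$ and $P'$ integrable. Adding a mass term $m^2u$ to the wave equation adds to $P$ (extended by zero for $s>2$) the function
\[
-\frac{m}{4\pi}\int_{\|{\bf x}\|\le s}(\xi*\xi)({\bf x})\,\frac{J_1\bigl(m\sqrt{s^2-\|{\bf x}\|^2}\bigr)}{\sqrt{s^2-\|{\bf x}\|^2}}\,d^3{\bf x},
\]
where $J_1$ is the Bessel function. This term is $C^1$, vanishes at $s=0$, and is $O(s^{-3/2})$ together with its derivative. So Theorem \ref{main} also holds for a massive field, with the corresponding standing wave and retarded field in (\ref{field}). This case is not covered by \cite{TWZ}.

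\end{document}
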